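\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\dv}{div}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Mo}{\mathring M}

\title[Exact cornered asymptotically hyperbolic Einstein metrics]{Existence and asymptotics of cornered asymptotically hyperbolic Einstein metrics}
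\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conformal manifold with boundary is known to determine, to finite order at the corner, an asymptotically hyperbolic Einstein metric with an umbilic finite boundary of prescribed constant mean curvature. This paper shows that the Einstein equation can be solved exactly near the corner, for every smooth conformal infinity and every corner angle, by a polyhomogeneous metric in McKeown's normal form. A solution exists over the entire conformal infinity if the angle is small, or if the conformal class is close to that of a hyperbolic metric. An example shows that such a global solution need not exist in general. All formal expansions are classified. Finally, a scalar conformal hypersurface invariant is found that forces logarithms into the expansion, at every angle.
\end{abstract}

\maketitle

\section{Introduction}

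This paper is about exact solutions of the Einstein equation on cornered asymptotically hyperbolic spaces. Such a space has an infinite boundary face, which carries a conformal class, and a finite face, up to which the metric is regular. The two meet along the boundary of the conformal infinity. We ask whether every conformal manifold with boundary arises in this way from an Einstein metric whose finite face is umbilic with prescribed constant mean curvature.

For asymptotically hyperbolic (AH) Einstein metrics with closed conformal infinity, the theory is well developed. Fefferman and Graham \cite{fg} constructed the formal solutions. Graham and Lee \cite{gl} found exact solutions near hyperbolic space, and Gursky and Sz\'ekelyhidi \cite{gs} found exact solutions on a collar for arbitrary smooth data. Polyhomogeneity was proved in \cite{cdls}. In the presence of a corner, only the first of these steps seems to have been taken. The umbilic condition was proposed by Takayanagi \cite{tak} in the holographic study of conformal field theories with boundary, and low-order perturbative solutions appear in \cite{ntu,mc}. The general formal theory is due to McKeown \cite{mck}, whose result we now recall.

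Let $M^n$ be compact and connected, with boundary $S\neq\emptyset$. Let $\tau$ be a smooth metric on $M$, and let $\rho$ be a defining function that equals the $\tau$-distance to $S$ near $S$. Fix $\lambda\in(-1,1)$ and put $\theta_0=\cos^{-1}(-\lambda)$. The normal form of \cite{mck0} leads one to seek metrics
\begin{equation}\label{form}
g=\csc^2(\theta)\,[d\theta^2+h_\theta],\qquad 0<\theta\le\theta_0,
\end{equation}
where $h_\theta$ is a family of AH metrics on $M$, subject to the following conditions:
\begin{enumerate}
\item[(a)] $h_0$ is conformal to $\tau$;
\item[(b)] $\partial_\theta(\rho^2h_\theta)|_{\rho=0}=0$;
\item[(c)] the second fundamental form of $Q=\{\theta=\theta_0\}$ is $\lambda g|_{TQ}$.
\end{enumerate}
Theorem 1.1 of \cite{mck} gives such a family, smooth in $\rho$, with $\Ric(g)+ng=O_g(\rho^n)$, and shows that it is unique modulo $O(\rho^n)$. It also asserts that the error can be made $O_g(\rho^\infty)$ at those angles for which a certain hypergeometric equation has no integer root.

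Our main theorem removes the error altogether, with no condition on the angle. When $n=2$, one may take every $h_\theta$ to be the complete hyperbolic metric conformal to $\tau$, so \emph{we assume throughout that $n\ge3$}. Polyhomogeneous families are defined in Section \ref{back}.

\begin{theorem}\label{main}
For every $(M,[\tau])$ and every $\lambda\in(-1,1)$, there are a neighborhood $W$ of $S$ in $M$ and a polyhomogeneous family $h_\theta$, $0\le\theta\le\theta_0$, of AH metrics on $W$ such that the metric \eqref{form} satisfies \textup{(a)}, \textup{(b)}, \textup{(c)} and
\[
\Ric(g)+ng=0\qquad\text{on }(0,\theta_0]\times(W\setminus S).
\]
\end{theorem}

We call such a family a \emph{solution over $W$}. It is natural to ask whether one can take $W=M$. Let $0<\mu_0<\mu_1<\cdots$ be the eigenvalues of
\begin{equation}\label{sl}
\cL=-\partial_\theta^2+(n-1)\cot(\theta)\partial_\theta,\qquad v(0)=0=v'(\theta_0).
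\end{equation}

\begin{theorem}\label{global}
\begin{enumerate}
\item[(i)] For every $(M,[\tau])$ there is $\lambda_*>-1$ such that a solution over $M$ exists whenever $-1<\lambda<\lambda_*$.
\item[(ii)] Let $h_*$ be a smooth AH Einstein metric on $M$, conformal to $\tau_*$, and let $\lambda\in(-1,1)$. Suppose that no $-\mu_k$ lies in the $L^2$ spectrum of its Einstein operator $\nabla^*\nabla-2\mathring{\mathrm{Rm}}$ on trace-free symmetric $2$-tensors. Then a solution over $M$ exists for all $\tau$ in a $C^\infty$ neighborhood of $\tau_*$. If $h_*$ is hyperbolic, the hypothesis holds for every $\lambda$.
\item[(iii)] If $M=[0,L]\times\mathbb S^{n-1}$ with the product metric, $L$ is large, and $\lambda=0$, then there is no solution over $M$.
\end{enumerate}
\end{theorem}

Part (i) imposes nothing on the conformal class or the topology. Part (ii), applied to the round hemisphere, is a cornered version of the Graham--Lee theorem. Part (iii) shows that the passage to a neighborhood in Theorem \ref{main} is necessary.

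We next describe the expansions at the corner. Define $\nu_k>n-1$ by $\nu_k(\nu_k+1-n)=\mu_k$; these are the indicial roots studied in \cite{mck}. Let $\Gamma$ be the additive semigroup generated by $1$ and the $\nu_k$. A \emph{formal solution} is a series in positive real powers of $\rho$ and powers of $\log\rho$ that solves the problem to infinite order; see Section \ref{indsec}. The expansion of any solution is a formal solution.

\begin{theorem}\label{formal}
For every $(M,\tau)$ and $\lambda$, the formal solutions are in bijection with the sequences $(\omega_n,\upsilon_0,\upsilon_1,\dots)$, where $\omega_n\in C^\infty(S)$ and each $\upsilon_k$ is a smooth trace-free symmetric $2$-tensor on $S$. The datum $\omega_n$ enters at order $\rho^n$, and $\upsilon_k$ at order $\rho^{\nu_k}$. All exponents lie in $\Gamma$. The terms of order at most $n-1$ are free of logarithms and are the same for all formal solutions.
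\end{theorem}

We do not claim that every formal solution is the expansion of an exact one. Lemma \ref{bauto} below shows that (b) follows from the other hypotheses, which settles the question, raised in \cite{mck}, of uniqueness without (b).

Our last result shows that ``polyhomogeneous'' cannot be replaced by ``smooth'' in Theorem \ref{main}, at any angle.

\begin{theorem}\label{obs}
For each $n\ge3$ and $\lambda\in(-1,1)$ there is a locally determined function $\cO_\lambda(\tau)$ on $S$, nonzero for some $\tau$, such that $\cO_\lambda(\Omega^2\tau)=(\Omega|_S)^{-n}\cO_\lambda(\tau)$ for smooth $\Omega>0$. If $\cO_\lambda(\tau)\not\equiv0$, then every formal solution contains a logarithm at order $\rho^n$, and no family in the class of \cite{mck} satisfies \textup{(a)}, \textup{(c)} and $\Ric(g)+ng=O_g(\rho^{n+1})$.
\end{theorem}

Each integer is one of the $\nu_k$ for only a discrete set of angles. Theorem \ref{obs} therefore shows that the infinite-order assertion of \cite[Theorem 1.1]{mck} (we refer to the arXiv version) is incorrect unless logarithms are allowed. The reason is that the Gauss equation forces $Q$ to have constant scalar curvature, so the singular Yamabe obstruction of \cite{acf,gw} intervenes. The assertions of \cite{mck} modulo $O(\rho^n)$ are unaffected.

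We prove existence directly in the gauge \eqref{form}, although the Einstein equation is not elliptic there. We solve the Riccati equation for the mean curvature of the slices, and we differentiate the tangential equations once in $\theta$. This produces a reduced system: an elliptic Dirichlet problem for the trace-free second fundamental form, coupled to a Yamabe-type equation for $h_0$. Reductions of this kind are known in Lorentzian signature \cite{cbr}, and treating the mean curvature as a separate unknown to avoid a loss of derivatives follows Fournodavlos and Luk \cite{fl}.

It remains to recover the Codazzi equation. Its defect solves a homogeneous elliptic equation, so it vanishes if we work on all of $M$. On a collar it need not vanish. The same difficulty arises in \cite{gs} in a different gauge, and, as there, we allow an error supported away from $S$. We can choose this error so as to cancel the defect because of an algebraic identity, Lemma \ref{support}, which rests on the positivity of the $\mu_k$. The identity is suggested by the physicists' observation that all gravitons in this background are massive \cite{kr}.

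Section \ref{back} fixes notation and records the equations. Section \ref{formsec} proves Theorems \ref{formal} and \ref{obs}. Section \ref{redsec} sets up the reduced system, and Section \ref{exsec} solves the Einstein equation in Sobolev spaces. Section \ref{regsec} establishes polyhomogeneity and completes the proofs of Theorems \ref{main} and \ref{global}.

\section{Background}\label{back}

\subsection{Polyhomogeneous Families}
Put $\Mo=M\setminus S$ and $h=\rho^{-2}\tau$. Identify a collar of $S$ with $S_x\times[0,\rho_0)_\rho$ by the normal exponential map of $\tau$. Components of tensors refer to $h$-orthonormal frames $e_1,\dots,e_n$ such that $e_n=\rho\partial_\rho$ and each $\rho^{-1}e_i$ is smooth and $\tau$-parallel along the $\rho$-lines. Indices have the ranges $1\le i\le n-1$ and $1\le\sigma\le n$. We write $s=\sin\theta$. Both $D=\rho\partial_\rho$ and ${}'=\partial_\theta$ act on components.

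Let $\cA^a$ be the space of smooth functions $f$ on $(0,\theta_0]\times(W\setminus S)$ all of whose derivatives $(\theta\partial_\theta)^kD^l\partial_x^\alpha f$ are $O(\rho^a)$, locally uniformly on $[0,\theta_0]\times W$. Let
\[
\cB^a=\{f\in\cA^a:\ f'/s\in\cA^a\}.
\]
We write $\cA$ and $\cB$ for the $\rho$-independent elements of $\cA^0$ and $\cB^0$. A \emph{term of order $\gamma$} is $\rho^\gamma$ times a polynomial in $\log\rho$. Its coefficients lie in $\cB$ when we expand a metric, and in $\cA$ when we expand a curvature.

We describe a family $h_\theta$ by the endomorphism $\varphi=h^{-1}h_\theta-I$. The family is \emph{polyhomogeneous} if $\varphi\in\cB^1$ and the following hold for every $N$:
\begin{enumerate}
\item[(P1)] modulo $\cB^N$, $\varphi$ is a finite sum of terms;
\item[(P2)] modulo $\theta^N\cA^0$, $\varphi$ is a polynomial in $\theta$ (for $n$ odd), or in $\theta$ and $\theta^n\log\theta$ (for $n$ even), with $\theta$-independent coefficients in $\cA^0$.
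\end{enumerate}
Such a family consists of AH metrics and satisfies (b). Condition (c) is equivalent to $h_\theta'=0$ at $\theta_0$ \cite[Section 5]{mck}. Thus (a) and (c) read
\begin{equation}\label{bc}
\varphi|_{\theta=0}=\omega I\ \text{ for some function }\omega,\qquad \varphi'|_{\theta=\theta_0}=0.
\end{equation}

\subsection{The Einstein Equation}
In this subsection all operations refer to $h_\theta$. We identify symmetric $2$-tensors with endomorphisms, and write $\tf$ for the trace-free part and $\delta^*$ for the symmetrized covariant derivative. Put
\[
A=\tfrac12h_\theta^{-1}h_\theta',\qquad H=\tr A,\qquad R=R(h_\theta)=\Ric(h_\theta)+(n-1)I,\qquad \beta=\dv-\tfrac12d\tr.
\]
Let $\nabla_\theta$ be the covariant derivative of $\hat g=d\theta^2+h_\theta$ along $\partial_\theta$; note that $\nabla_\theta A=A'$. Split $E=\Ric(g)+ng$ into its $\theta\theta$-component $\varepsilon$, its mixed part $j$, and its tangential part $T$. The Gauss, Codazzi and Riccati equations for $\hat g$, together with the conformal change $g=s^{-2}\hat g$, give the formulas of \cite[Section 5]{mck} in the form
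\begin{align}
\varepsilon&=-H'+\cot(\theta)H-|A|^2,\qquad\qquad j=\dv A-dH,\label{ej}\\
T&=R-\nabla_\theta A-HA+(n-1)\cot(\theta)A+\cot(\theta)HI.\label{T}
\end{align}
In particular,
\begin{equation}\label{gauss}
\tr T-\varepsilon=\tr R+|A|^2-H^2+2(n-1)\cot(\theta)H.
\end{equation}
The contracted Bianchi identity for $g$ is $\dv_{\hat g}E-\frac12d\tr_{\hat g}E=(n-1)\cot(\theta)E(\partial_\theta,\cdot)$. Its components are
\begin{align}
\tfrac12(\tr T-\varepsilon)'+\langle A,T\rangle&=\dv j+(H-(n-1)\cot\theta)\varepsilon,\label{b0}\\
\nabla_\theta j+(H+A-(n-1)\cot\theta)j+\beta T&=\tfrac12d\varepsilon.\label{b1}
\end{align}
Finally, let $\Delta_E=\nabla^*\nabla-2\mathring{\mathrm{Rm}}$, where $\mathring{\mathrm{Rm}}\,I=\Ric$. The first variation formula for the Ricci tensor gives
\begin{equation}\label{simons}
\nabla_\theta R=\Delta_EA+2\delta^*\dv A-\nabla^2H=\Delta_EA+\nabla^2H+2\delta^*j.
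\end{equation}

\begin{lemma}\label{bauto}
Let $h_\theta$ be AH metrics with $\rho^2h_\theta$ smooth on $(0,\theta_0]\times W$. If \textup{(c)} holds and $|E|_g\to0$ as $\rho\to0$, then \textup{(b)} holds.
\end{lemma}

\begin{proof}
Each $h_\theta$ is AH, so $R=0$ at $\rho=0$. There \eqref{T} becomes the ordinary differential equation $A'=-HA+(n-1)\cot(\theta)A+\cot(\theta)HI$. This is regular on $(0,\theta_0]$, and $A(\theta_0)=0$. Hence $A=0$ at $\rho=0$.
\end{proof}

\section{Formal Solutions and ODE Analysis}\label{formsec}

\subsection{ODE Analysis}
The problem \eqref{sl} is studied in detail in \cite[Section 4]{mck}. We need a version for bounded data. Write $(f,v)=\int_0^{\theta_0}fv\,s^{1-n}d\theta$.

\begin{lemma}\label{ode}
For $f$ bounded and continuous on $(0,\theta_0]$, consider the problem
\[
(\cL-\mu)v=f,\qquad v(0)=0=v'(\theta_0).
\]
Its solution operator is meromorphic in $\mu\in\mathbb C$ for the supremum norm. It has norm at most $|\operatorname{Re}\mu|^{-1}$ when $\operatorname{Re}\mu<0$, and its poles $\mu_k$ are real and positive. At $\mu_k$ the kernel is spanned by a real function $y_k=O(\theta^n)$, and the problem is solvable exactly when $(f,y_k)=0$. If $f\in\cA$, then $v\in\cB$.
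\end{lemma}

\begin{proof}
For $\mu=0$ the unique solution $v=Gf$ is given by $v'=s^{n-1}\int_\theta^{\theta_0}s^{1-n}f$. Since $n\ge3$, we have $|v'|\le C\theta\sup|f|$. So $G$ is compact, and $(1-\mu G)^{-1}G$ is meromorphic.

If $v=\mu Gv\ne0$, iteration gives $v=O(\theta^n)$ and $v'=O(\theta^{n-1})$. Then $\mu(v,\bar v)=(v',\bar v')>0$. The kernel is one-dimensional because $v$ is determined by $v(\theta_0)$. The range therefore has codimension one, and it is orthogonal to $y_k$ by Green's formula.

At a nonzero maximum of $|v|^2$, even one at $\theta_0$, we have $(|v|^2)'=0$ and $(|v|^2)''\le0$. So $\operatorname{Re}(\bar v\cL v)\ge0$ there, which gives the norm bound. Finally, $p=v'/s$ is bounded and satisfies $sp'=(n-2)\cos(\theta)p-\mu v-f$. The last claim follows by induction on the number of derivatives.
\end{proof}

\subsection{The Indicial Operator}\label{indsec}
Put $\tilde\varepsilon=-H/s+\int_\theta^{\theta_0}|A|^2/s$, so that $\varepsilon=s\tilde\varepsilon'$, and let
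\[
\mathbf E(\varphi)=2(\tilde\varepsilon,\ j/s,\ T).
\]
Under \eqref{bc} the first two components vanish at $\theta_0$, and $\mathbf E=0$ is equivalent to $E=0$.

A symmetric $\varphi$ is determined by its trace $\ell$, its components $\varphi_{n\sigma}$, and the trace-free part $\mathring\varphi$ of its restriction to the level sets of $\rho$. Put $q=(D+1-n)\varphi_{nn}-D\ell$. The indicial operator $\cI$ of $\mathbf E$ is its linearization at hyperbolic space, acting on $x$-independent tensors. It was computed in \cite[Section 5]{mck}, and its components are
\begin{equation}\label{ind}
\begin{aligned}
\tilde\varepsilon:&\quad -\ell'/s, &\qquad j_\sigma/s:&\quad [(D-n)\varphi_{n\sigma}'-\delta_{n\sigma}(D-1)\ell']/s,\\
T_{ni}:&\quad \cL\varphi_{ni}, & T_{nn}:&\quad \cL\varphi_{nn}+\cot(\theta)\ell'+(D-2)q,\\
\mathring T:&\quad [\cL-D(D+1-n)]\mathring\varphi, & \tr T:&\quad \cL\ell+n\cot(\theta)\ell'+2(D-n)q.
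\end{aligned}
\end{equation}
For $\varphi=\omega I$ we have $q=(1-n)(D+1)\omega$.

Write $\mathbf E=\cI+\cQ$. By \eqref{ej} and \eqref{T}, $\mathbf E$ is built from $\varphi$, $\varphi'/s$ and their derivatives by $\theta\partial_\theta$, $D$ and $\rho\partial_x$. Each part of $\cQ$ either contains a factor $\rho$ or is at least quadratic. Hence, for $0<a\le1$ and $N\ge a$,
\begin{equation}\label{Q}
\varphi_1,\varphi_2\in\cB^a,\quad\varphi_1-\varphi_2\in\cB^N\quad\Longrightarrow\quad\cQ(\varphi_1)-\cQ(\varphi_2)\in\cA^{N+a}.
\end{equation}
Moreover, if $\varphi$ is a finite sum of terms with orders in $\Gamma$, then Taylor's theorem expands $\cQ(\varphi)$ in terms with orders in $\Gamma$.

A \emph{formal solution} is a series of terms, with positive orders tending to infinity, that satisfies \eqref{bc} and $\mathbf E=0$ order by order. Its data are defined as follows: $\omega_n$ is the coefficient of $\rho^n(\log\rho)^0$ in $\omega$, and $\upsilon_k$ is the coefficient of $\rho^{\nu_k}(\log\rho)^0$ in $(\mathring\varphi,y_k)$.

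On terms of order $\gamma$, the operator $D-\gamma$ is differentiation in $\log\rho$. So it is surjective and locally nilpotent, and $D-c$ is invertible for $c\ne\gamma$.

\begin{lemma}\label{kernel}
Consider terms of order $\gamma>0$ that satisfy \eqref{bc}.
\begin{enumerate}
\item[(i)] The $\mathring T$-component of $\cI$, acting on $\mathring\varphi$, is surjective. It is injective unless $\gamma=\nu_k$, in which case its kernel consists of the terms $\rho^{\nu_k}y_k\upsilon$ with $\upsilon$ a trace-free tensor on $S$.
\item[(ii)] If $\cI\varphi=0$ and $\mathring\varphi=0$, then $\varphi=0$ unless $\gamma=n$. For $\gamma=n$ we have $\omega=\rho^n\omega_n$, and there is exactly one such $\varphi$ for each $\omega_n\in C^\infty(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator differs from $\cL-\gamma(\gamma+1-n)$ by a commuting, locally nilpotent one. By Lemma \ref{ode} it is bijective if $\gamma$ is none of the $\nu_k$, and bijective on the orthogonal complement of $y_k$ if $\gamma=\nu_k$. On multiples of $y_k$ it equals $-(D-\nu_k)(D+\nu_k+1-n)$.

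(ii) The $\tilde\varepsilon$- and $T_{ni}$-equations give $\ell=n\omega$ and $\varphi_{ni}=0$. The $j_n$-equation gives $(D-n)(\varphi_{nn}-\omega)=0$. The trace equation then gives $(D-n)(D+1)\omega=0$. So everything vanishes if $\gamma\ne n$, and no logarithms occur if $\gamma=n$. In the latter case the only remaining equation is
\[
(\cL+n-2)(\varphi_{nn}-\omega)=(n-2)(n^2-1)\omega,
\]
which is uniquely solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
The set $\Gamma$ is discrete, and we argue by induction along it. Let $\varphi$ be a finite sum of terms with orders in $\Gamma$, each satisfying \eqref{bc}. Suppose that $\mathbf E(\varphi)$ has no term of order less than $\gamma\in\Gamma$. By \eqref{Q}, adding a term $\xi$ of order $\gamma$ changes the leading term of $\mathbf E$ by $\cI\xi$. We remove this leading term by a sequence of corrections, each satisfying \eqref{bc}.

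First remove $\tilde\varepsilon$ and $j$ by solving the first row of \eqref{ind} for $\ell'$ and $\xi_{n\sigma}'$, and integrating from $\theta=0$. These derivatives vanish at $\theta_0$ because $\tilde\varepsilon$ and $j$ do. Next add a $\theta$-independent term $\omega I$ so that $\tr T$ vanishes at $\theta_0$. This is possible because $(D-n)(D+1)$ is surjective, and it does not disturb $\tilde\varepsilon$ or $j$.

At order $\gamma$, the identity \eqref{b0} now says $(\tr T)'=0$, so $\tr T=0$. Then \eqref{b1} says $(D-n)T_{n\sigma}=0$. If $\gamma\ne n$, it follows that $T_{n\sigma}=0$. If $\gamma=n$, then $T_{n\sigma}$ is free of logarithms. In that case we remove it by a trace-free, logarithm-free term that vanishes at $\theta=0$ and solves
\[
\cL\xi_{ni}=-2T_{ni},\qquad(\cL+n-2)\xi_{nn}=-2T_{nn}.
\]
Because of the factors $D-n$ in \eqref{ind}, this does not affect $\tilde\varepsilon$, $j$ or $\tr T$. Finally, remove $\mathring T$ by Lemma \ref{kernel}(i).

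By adding an element of $\ker\cI$, we may give the data of order $\gamma$ any prescribed values. For $\gamma\le n-1$ no step introduces a logarithm. This proves existence. By \eqref{Q}, the leading term of the difference of two formal solutions lies in $\ker\cI$, so Lemma \ref{kernel} gives the uniqueness statements.
\end{proof}

\subsection{The Scalar Obstruction}
\begin{proof}[Proof of Theorem \ref{obs}]
Take a family that is smooth in $\rho$ and satisfies \eqref{bc} and $\mathbf E\in\cA^n$, for instance a formal solution truncated after order $n-1$. Since $A(\theta_0)=0$, equation \eqref{gauss} allows us to define $\cO_\lambda(\tau)$ by
\[
\tr R(h_{\theta_0})=\cO_\lambda(\tau)\rho^n+O(\rho^{n+1}).
\]
The family is unique modulo $O(\rho^n)$. A term $\xi$ of order $n$ changes the left side at that order by $(D-n)q(\xi)$, which is zero if $\xi$ has no logarithm. So $\cO_\lambda$ is well defined, and it is local by construction. The same family serves for $\Omega^2\tau$, whose distance function is $\Omega\rho+O(\rho^2)$. This gives the transformation law.

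A formal solution has $\tr R(h_{\theta_0})=0$ to infinite order, and its terms of order strictly between $n-1$ and $n$ contribute nothing at order $n$. So if $\cO_\lambda\not\equiv0$, its term of order $n$ contains a logarithm.

Now suppose that a family in the class of \cite{mck} satisfies (a), (c) and $E=O_g(\rho^{n+1})$. Its Taylor coefficients in $\rho$ are smooth in $\theta$ and $\theta^n\log\theta$, and it satisfies (b) by Lemma \ref{bauto}. Letting $\theta\to0$ in the Taylor coefficients of $sT$ gives $A|_{\theta=0}=O(\rho^n)$. So the coefficients of $\varphi$ of order less than $n$ lie in $\cB$, and they agree with those of the formal solutions. Then \eqref{gauss} gives $\cO_\lambda=0$.

It remains to show that $\cO_\lambda$ is nontrivial. Let $S$ be a torus, let $a=(1,-1,0,\dots,0)\in\mathbb R^{n-1}$, and for $\kappa\in\mathbb R$ put
\[
\tau_\kappa=d\rho^2+\sum_ie^{2(\rho+\kappa\rho^{n-1})a_i}(dx^i)^2.
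\]
By uniqueness, the truncated formal solution for $\tau_0$ is invariant under translations and under the reflections $x^i\mapsto-x^i$. So it has the form
\[
h_\theta=\rho^{-2}\Big(e^{2\alpha}d\rho^2+e^{2b}\sum_ie^{2\phi_i}(dx^i)^2\Big),\qquad\sum_i\phi_i=0,
\]
where $\alpha,b,\phi_i$ are functions of $(\theta,\rho)$ vanishing at $\rho=0$. Regard this as a perturbation of hyperbolic space and apply \eqref{ind}. We find $\phi=\rho\,y(\theta)a+O(\rho^2)$, where
\[
(\cL+n-2)y=0,\qquad y(0)=1,\qquad y'(\theta_0)=0.
\]
As $y\not\equiv0$, we have $y(\theta_0)\ne0$.

A $\theta$-independent $\mathring\varphi$ proportional to $\rho^{n-1}$ is annihilated by $\cI$. So replacing $\phi$ by $\phi+\kappa\rho^{n-1}a$ gives a family for $\tau_\kappa$ with $\mathbf E\in\cA^n$. The scalar curvature of $h_\theta$ depends on $\phi$ only through the summand $-e^{-2\alpha}|D\phi|^2$. Since $2n-2>n$, we obtain
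\[
\cO_\lambda(\tau_\kappa)=\cO_\lambda(\tau_0)-4(n-1)\,y(\theta_0)\,\kappa,
\]
which vanishes for only one value of $\kappa$.
\end{proof}

The order-$n$ step in \cite[Section 5]{mck} takes the leading coefficient of $\varepsilon$ to vanish at $\theta_0$ once the tangential equations have been solved. By \eqref{gauss}, that coefficient is $-\cO_\lambda(\tau)$.

\section{The Reduced System}\label{redsec}

Let $\cS$ be the space of $\theta$-independent functions in $\rho C^\infty(M)+\cA^{n-1}$. In this section and the next, the background metric $h$ may be any metric $(1+f)\rho^{-2}\tau$ with $f\in\cS$. Then $(\Mo,h)$ has bounded geometry, and $R(h)\in\cS$. Let $\Lambda$ be the self-adjoint operator $\tf\Delta_E$ of $h$, acting on trace-free symmetric tensors. We have $\Lambda=\nabla^*\nabla-2+O(\rho)$.

\subsection{The Reduction}
Our unknown is a pair $w=(u,\psi)$. Here $u$ is a function on $\Mo$, and $\psi(\theta)$ is a family of trace-free $h$-symmetric endomorphisms with $\psi(\theta_0)=0$. Define a function $\eta$ and an endomorphism $\Theta$ by
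\begin{equation}\label{odes}
\eta'=-s\big(\eta^2+\tfrac1n|\psi|^2\big),\quad\eta(\theta_0)=0;\qquad\quad\Theta'=s(\psi+\eta I)\Theta,\quad\Theta(0)=e^uI.
\end{equation}
Put $h_\theta=h(\Theta\,\cdot,\Theta\,\cdot)$. We identify $(T\Mo,h_\theta)$ with $(T\Mo,h)$ by the isometry $\Theta$. Then $A=s(\psi+\eta I)$, and $\nabla_\theta$ becomes $\partial_\theta$. By construction, (a) and (c) hold, and $\varepsilon=0$.

Introduce the operators
\[
B=-s\partial_\theta+(n-2)\cos\theta,\qquad\cN=s^{-1}\partial_\theta B=-\partial_\theta^2+(n-3)\cot(\theta)\partial_\theta-(n-2).
\]
Note that $\cL=Bs^{-1}\partial_\theta$. Define $J=j/s$ and $\Sigma=s^{-1}\tf(T'-2\delta^*j)$. From \eqref{ej}, \eqref{T}, \eqref{gauss} and \eqref{simons} we obtain
\begin{align}
J&=\dv\psi-(n-1)d\eta,\label{J}\\
\tf T&=\tf R+B\psi-ns^2\eta\psi,\label{tfT}\\
T(0)&=R(e^{2u}h)+(n-2)\psi(0)+2(n-1)\eta(0)I,\label{T0}\\
\Sigma&=\cN\psi+\tf\big[\Delta_E(\psi+\eta I)+n\nabla^2\eta\big]-ns^{-1}(s^2\eta\psi)'.\label{Sig}
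\end{align}
The tangential operators here are those of $h_\theta$. The \emph{reduced operator} is
\[
\cG(w)=(T(0),\Sigma).
\]
It satisfies $\cG(0)=(R(h),0)$. Its main linear part, written with the operators of $h$, is
\[
\cG_0w=\Big((n-2)\big(\psi(0)-\nabla^2u\big)+\big(\nabla^*\nabla u+2(n-1)u\big)I,\ \ (\cN+\Lambda)\psi\Big).
\]
The trace of the first component is $2(n-1)(\nabla^*\nabla+n)u$.

\begin{lemma}\label{prop}
For every $w$, with the operators of $h_\theta$,
\begin{gather}
T'+\tfrac2n\langle A,T\rangle I=s(\Sigma+2\delta^*J),\qquad (n-2)J(0)=\beta T(0),\label{Tode}\\
(\cN+\nabla^*\nabla-\Ric)J=\dv\Sigma+s^{-1}\big(s(H+A)J\big)'+s^{-1}(A*\nabla T+\nabla A*T),\label{Jeq}
\end{gather}
where $*$ denotes universal bilinear contractions. If $\cG(w)$ and $J$ vanish over an open subset of $\Mo$, then $E$ vanishes there.
\end{lemma}

\begin{proof}
The trace of the first equation is \eqref{b0}, and its trace-free part is the definition of $\Sigma$. Equation \eqref{b1} reads $BJ=s(H+A)J+\beta T$. At $\theta=0$ this gives the value of $J(0)$. Apply $s^{-1}\partial_\theta$ to it and substitute for $T'$. The identities $2\beta\delta^*=-\nabla^*\nabla+\Ric$ and $[\partial_\theta,\beta]T=A*\nabla T+\nabla A*T$ then give \eqref{Jeq}. If $\cG(w)=0$ and $J=0$, then \eqref{Tode} is a homogeneous linear equation for $T$ with $T(0)=0$.
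\end{proof}

\subsection{Function Spaces}
Fix $\theta_1<\pi$. Unless we say otherwise, constants are uniform for $\theta_0\in(0,\theta_1]$. Give $L^2=L^2(0,\theta_0)$ the probability measure $d\theta/\theta_0$, and put
\[
\cD=\{\psi\in H^2_{\mathrm{loc}}(0,\theta_0]:\ \cN\psi\in L^2,\ \psi(\theta_0)=0\}.
\]

\begin{lemma}\label{Dlem}
If $\psi\in\cD$, then $\psi$ and $s\psi'$ are continuous on $[0,\theta_0]$, we have $B\psi(0)=(n-2)\psi(0)$, and
\begin{equation}\label{sup}
|\psi|+|s\psi'|\le C\big(|\psi(0)|+\theta_0^2\|\cN\psi\|\big).
\end{equation}
On $\{\psi\in\cD:\psi(0)=0\}$, the operator $\cN$ has a compact inverse and its eigenvalues are among the $\mu_k$. On this subspace, for real $z$,
\begin{equation}\label{energy}
\|(\cN+z)\psi\|\ge(\pi^2\theta_0^{-2}+2-n+z)\|\psi\|.
\end{equation}
\end{lemma}

\begin{proof}
With $F=\cN\psi$ we have
\begin{equation}\label{Binv}
B\psi=b_0+\int_0^\theta sF,\qquad\psi=s^{n-2}\int_\theta^{\theta_0}s^{1-n}B\psi,
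\end{equation}
and any $b_0\in\mathbb R$ and $F\in L^2$ can occur. Since $|B\psi-b_0|\le\theta^{3/2}\theta_0^{1/2}\|F\|$, the first assertions follow. If $b_0=0$, the same formulas give $|\psi'|\le C\theta_0\|F\|$, whence compactness. If moreover $\cN\psi=\mu\psi$ with $\psi\ne0$, then $v=B\psi$ is nonzero and satisfies $v'=\mu s\psi$. So $v$ is an eigenfunction of \eqref{sl} with eigenvalue $\mu$. Finally, integration by parts gives
\[
\int\psi\,\cN\psi=\int(\psi')^2+\tfrac{n-3}2s^{-2}\psi^2-(n-2)\psi^2,
\]
and \eqref{energy} follows from Wirtinger's inequality.
\end{proof}

We norm $\cD$ by $|\psi(0)|+\|\cN\psi\|$. The estimate \eqref{sup} also holds for functions with values in a Hilbert space. Let $H^k=H^k(\Mo,h)$ and $\cY^k=L^2((0,\theta_0);H^k)$. Let $\cX^k$ be the space of $\psi$ with $\psi(\theta_0)=0$ and
\[
\|\psi\|_{\cX^k}=\|\psi\|_{\cY^k}+\|\cN\psi\|_{\cY^{k-2}}+\|\psi(0)\|_{H^k}<\infty.
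\]
Let $\cX^k_0$ be the subspace on which $\psi(0)=0$.

\begin{proposition}\label{lin}
Let $P=\nabla^*\nabla+V$ on a tensor bundle, where the endomorphism $V$ is symmetric and bounded together with all its derivatives. Suppose that the spectrum of $P$ contains no $-\mu_l$. Then, for $k\ge2$,
\[
\cX^k\to H^k\times\cY^{k-2},\qquad\psi\mapsto(\psi(0),(\cN+P)\psi)
\]
is an isomorphism. For any $P$ of this form, the conclusion holds for all small $\theta_0$, and the inverse stays bounded as $\theta_0\to0$.
\end{proposition}

\begin{proof}
The function $\zeta=(n-2)s^{n-2}\int_\theta^{\theta_0}s^{1-n}$ is uniformly bounded, with $\cN\zeta=0$, $\zeta(0)=1$ and $\zeta(\theta_0)=0$. Subtracting $\zeta\psi(0)$, we may assume $\psi(0)=0$.

The quantity $(1+|z|)\|(\cN+z)^{-1}\|$ is bounded on the spectrum of $P$. For large $z$ this follows from \eqref{energy}, and on the remaining compact set it follows by continuity. If $\theta_0$ is small, \eqref{energy} alone gives a uniform bound. By bounded geometry, $H^k$ is the domain of $(P+C)^{k/2}$ for large $C$. The spectral theorem for $P$ now gives the result.
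\end{proof}

Fix $m=n+4$, so that $H^{m-3}$ is an algebra. Let $\cW=H^{m+2}\times\cX^m$ and $\cV=H^m\times\cY^{m-2}$, with norms
\begin{align*}
\|(u,\psi)\|&=\|u\|_{H^{m+2}}+\theta_0\|\psi\|_{\cX^m},\\
\|(T_0,\Sigma)\|&=\|\tr T_0\|_{H^m}+\theta_0\|\tf T_0\|_{H^m}+\theta_0\|\Sigma\|_{\cY^{m-2}}.
\end{align*}
If Proposition \ref{lin} applies to $\Lambda$, then $\cG_0:\cW\to\cV$ is invertible. Indeed, one solves first for $u$, using $\nabla^*\nabla+n$, then for $\psi(0)$, and then for $\psi$. The inverse stays bounded as $\theta_0\to0$.

\subsection{Nonlinear Estimates}
Cover $\Mo$ by a uniformly locally finite family of geodesic balls $U$ of a fixed small radius. Each of our norms is equivalent to the $\ell^2$ sum of its local versions $\|\cdot\|_U$. All of our operators are local on $\Mo$. Consequently, the estimates for derivatives below can be summed over $U$, even when $w$ itself is only small on each ball.

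\begin{lemma}\label{nonlin}
There are $\delta_0$ and $C$, independent of $U$, with the following properties. Suppose that $\|w\|_U\le\delta$ and $\|\cG(0)\|_U\le\delta$, where $\delta\le\delta_0$.
\begin{enumerate}
\item[(i)] The map $\cG:\cW(U)\to\cV(U)$ is smooth at $w$, each of its derivatives is uniformly bounded, and $\|d\cG(w)-\cG_0\|\le C\delta$.
\item[(ii)] We have $J(w)\in\cX^{m-1}(U)$. Over any open set where $T(0)=0$, we have $J(0)=0$ and, with the operators of $h$,
\begin{equation}\label{K}
(\cN+\nabla^*\nabla-\Ric)J=\dv\Sigma+K_w(J,\Sigma).
\end{equation}
Here $K_w:\cX_0^{m-1}(U)\times\cY^{m-2}(U)\to\cY^{m-3}(U)$ is linear, local on $\Mo$, and of norm at most $C\delta$.
\item[(iii)] For fixed $\theta_0$, the maps $w\mapsto J(w)$ and $w\mapsto K_w$ are smooth, uniformly in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $O_k(\cdot)$ for a bound in $C^0([0,\theta_0];H^k(U))$. By \eqref{sup}, $\theta_0\psi$ and $\theta_0s\psi'$ are $O_{m-2}(\delta)$. Also $\int_0^{\theta_0}s\|\psi\|_{H^m}^2\,d\theta\le\delta^2$. So Picard iteration in the algebra $H^m(U)$ solves \eqref{odes}, with
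\[
\eta=O_m(\delta^2),\qquad s\eta'=O_{m-2}(\delta^2),\qquad\Theta-I=O_m(\delta).
\]
The coefficients of the tangential operators of $h_\theta$ involve at most two derivatives of $\Theta$. They therefore differ from those of $h$ by $O_{m-2}(\delta)$. Furthermore,
\[
R(e^{2u}h)=e^{-2u}R(h)-(n-2)\nabla^2u+(\nabla^*\nabla u+2(n-1)u)I+O_m(\delta^2).
\]
It now follows from \eqref{T0} and \eqref{Sig} that $\|\cG(w)-\cG(0)-\cG_0w\|_U\le C\delta^2$. All of this remains true for complex $w$ in a ball of twice the radius, with holomorphic dependence on $w$. Cauchy's estimates give (i).

By \eqref{J}, $J$ is a sum of products $f*\xi$. Here $\xi$ is $\psi$, $\nabla\psi$ or $\nabla\eta$, and $f$ is a polynomial in $\Theta^{\pm1}$ and $\nabla\Theta$. By \eqref{odes}, $f'=sf_1$, where $f_1$ and $sf_1'$ are bounded in $H^{m-3}(U)$. We have
\[
\cN(f\xi)=f\cN\xi-2f_1s\xi'+\big((n-4)\cos(\theta)f_1-sf_1'\big)\xi.
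\]
The same computation shows that $\eta\in\cX^m(U)$. Hence $J\in\cX^{m-1}(U)$. The identities of Lemma \ref{prop} extend to $w\in\cW(U)$ by approximation.

For an arbitrary pair $(J,\Sigma)$ in the domain of $K_w$, define $T$ by the differential equation in \eqref{Tode}, with $T(0)=0$. Let $K_w(J,\Sigma)$ consist of the last two terms of \eqref{Jeq}, together with the differences between the operators of $h_\theta$ and those of $h$. This gives \eqref{K}. To estimate $K_w$, let $(J,\Sigma)$ have norm one. Then $T=O_{m-2}(\theta_0^2)$, and by \eqref{sup} both $J$ and $sJ'$ are $O_{m-3}(\theta_0^2)$. Since $A/s$ and $s(A/s)'$ are $O_{m-2}(\delta/\theta_0)$, we get $\|K_w\|\le C\delta$. Part (iii) follows again from Cauchy's estimates.
\end{proof}

In general $\cG(0)$ is only $O(\rho)$, which is not square integrable. We correct for this with a polynomial in $\rho$.

\begin{lemma}\label{taylor}
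There is $w^\circ=\sum_{\gamma=1}^{n-2}\rho^\gamma w_\gamma$, cut off outside a fixed collar, whose coefficients are smooth on $S$ with components in $\mathbb R$ or $\cD$, such that the following holds near $S$. The quantities $\cG(w^\circ)$ and $J(w^\circ)$, regarded as functions on $\Mo$ with components in $\mathbb R$ or $L^2$ and in $\cD$ respectively, are $O(\rho^{n-1})$ together with all their derivatives $D^l\partial_x^\alpha$. In particular, they lie in $\cV$ and $\cX^{m-1}$ near $S$.

Suppose that $h$ and $\theta_0$ vary in such a way that $h$ converges, while $\tr R(h)$ and $\theta_0\tf R(h)$ tend to $0$ in $\cS$. Then $\sup_U\|w^\circ\|_U\to0$ and $\|\cG(w^\circ)\|_{\cV}\to0$.
\end{lemma}

\begin{proof}
The value of $\cG(w)-\cG(0)$ at a point is a smooth function of $w$, $\nabla w$, $\nabla^2w$ and the curvature of $h$ at that point. If we weight the pointwise norms by $\theta_0$ as in $\cW$ and $\cV$, the derivatives of this function are uniformly bounded, by the preceding proof. So $\cG(w^\circ)$ has components in the vector-valued version of $\cS$, and likewise for $J(w^\circ)$.

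For a tensor $f$ with $\rho$-independent components,
\[
\nabla^*\nabla(\rho^\gamma f)=\rho^\gamma\big(\gamma(n-1-\gamma)+Z\big)f+O(\rho^{\gamma+1}).
\]
The symmetric endomorphism $Z$ is zero on functions. It has eigenvalues $1,n-1$ on one-forms, and $2,n+2,2n$ on trace-free symmetric $2$-tensors.

Adding $\rho^\gamma w_\gamma$ therefore changes the coefficient of $\rho^\gamma$ in $\cG$ by a triangular operator applied to $w_\gamma=(u_\gamma,\psi_\gamma)$. Its diagonal entries are a positive multiple of $u_\gamma$ and maps $\psi_\gamma\mapsto((n-2)\psi_\gamma(0),(\cN+z)\psi_\gamma)$ with $z\ge0$. By Lemma \ref{Dlem} this operator is invertible, with inverse bounded as $\theta_0\to0$. So we can choose $w_1,\dots,w_{n-2}$ successively. In the situation of the last assertion, induction shows that each $w_\gamma$ tends to zero in $C^\infty$. Hence $\cG(w^\circ)\to0$ in $\cS$, and so in $\cV$.

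Suppose finally that $J(w^\circ)=\rho^\gamma J_\gamma+O(\rho^{\gamma+1})$ with $1\le\gamma\le n-2$. By \eqref{Tode}, $T=O(\rho^\gamma)$ and $J_\gamma(0)=0$. Since $A/s=O(\rho)$, equation \eqref{Jeq} gives
\[
\big(\cN+\gamma(n-1-\gamma)+Z+n-1\big)J_\gamma=0.
\]
Hence $J_\gamma=0$.
\end{proof}

\section{Einstein Metrics: Exact Existence}\label{exsec}

We now find $v\in\cW$ such that $w=w^\circ+v$ defines an Einstein metric. We will use the identity of Koiso \cite{koi}. For trace-free symmetric $\psi$ on a hyperbolic manifold it reads
\[
\|\nabla\psi\|^2=\tfrac12\|d^\nabla\psi\|^2+\|\dv\psi\|^2+n\|\psi\|^2.
\]
For a general AH metric the curvature term changes by $O(\rho)$. Thus, as quadratic forms,
\begin{equation}\label{koiso}
\Lambda\ge n-2-C\rho,\qquad\text{with $C=0$ if $h$ is hyperbolic.}
\end{equation}

\subsection{Global Solutions}

\begin{proposition}\label{globprop}
In the situations of Theorem \ref{global}\textup{(i)} and \textup{(ii)}, there are a background $h$ and a $v\in\cW$ such that $w^\circ+v$ defines an Einstein metric over $\Mo$. Moreover, $d\cG(w^\circ+v):\cW\to\cV$ is invertible.
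\end{proposition}

\begin{proof}
For (i), we use the fact that $[\tau]$ contains a complete metric of scalar curvature $-n(n-1)$. This metric has the form $(1+f)\rho^{-2}\tau$, where $f$ vanishes on $S$ and has a polyhomogeneous expansion in powers of $\rho$ and $\rho^n\log\rho$ \cite{acf,maz}. So $f\in\cS$, and we take this metric as $h$. Then $\tr R(h)=0$. We let $\theta_0\to0$.

For (ii), we fix $\theta_0$ and let $\tau\to\tau_*$, choosing smooth AH representatives $h\to h_*$. Proposition \ref{lin} applies to the operators $\Lambda$ and $\nabla^*\nabla-\Ric$ of $h_*$, the latter being positive. Invertibility persists for nearby $h$. If $h_*$ is hyperbolic, the spectral hypothesis holds by \eqref{koiso}.

In both limits, the inverses of $\cG_0$ and of $\cN+\nabla^*\nabla-\Ric:\cX_0^{m-1}\to\cY^{m-3}$ stay bounded. By Lemma \ref{taylor}, the quantities $\sup_U\|\cG(0)\|_U$, $\sup_U\|w^\circ\|_U$ and $\|\cG(w^\circ)\|$ all tend to zero. By Lemma \ref{nonlin}(i), the map
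\[
v\mapsto v-\cG_0^{-1}\cG(w^\circ+v)
\]
is then eventually a contraction of any sufficiently small ball in $\cW$. At its fixed point, $\cG(w)=0$ and $d\cG(w)$ is invertible.

By Lemmas \ref{nonlin} and \ref{taylor}, $J=J(w)$ lies in $\cX_0^{m-1}$ and solves $(\cN+\nabla^*\nabla-\Ric)J=K_w(J,0)$. Since $K_w$ is small, $J=0$. Lemma \ref{prop} gives $E=0$.
\end{proof}

\subsection{Solutions Near the Corner}
Now fix any $\theta_0\in(0,\pi)$, and take $h=\rho^{-2}\tau$. All operators in this subsection are those of $h$. For small $r>0$, put
\[
\Omega_r=\{r^4\le\rho\le r^3\},\qquad P=\cN+\nabla^*\nabla+n-1:\ \cX_0^{m-1}\to\cY^{m-3}.
\]
The operator $P$, acting on one-forms, is invertible by Proposition \ref{lin}. The next lemma is the key step. Its first half uses the known principle that finite dimensionality of the cokernel leads to solution operators with controlled support; see \cite{imot}.

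\begin{lemma}\label{support}
For small $r$ there is a linear map $f\mapsto(X,\Sigma)$, bounded uniformly in $r$, that assigns to each one-form $f\in\cY^{m-3}$ supported over $\Omega_r$ a one-form $X\in\cX_0^{m-1}$ and a trace-free symmetric tensor $\Sigma\in\cY^{m-2}$, both supported over $\Omega_r$, such that
\[
PX-\dv\Sigma=f.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $k\ge0$, and let $f\in H^k$ be a one-form supported in $\Omega_r$. We find a trace-free symmetric $\Sigma\in H^{k+1}$, supported in $\Omega_r$, with $f-\dv\Sigma\in H^{k+1}$. The construction is linear and uniformly bounded.

Use the charts $z^1=\pm\log(\rho/\rho_*)$, $z'=(x-x_*)/\rho_*$, in which $h$ is uniformly controlled. After a partition of unity, we may assume that $f$ is supported in one such chart, and that the only support condition to be preserved is $z^1\ge0$.

The operator $\partial_1+(1-\Delta_{z'})^{1/2}$ has an inverse $H^k(\mathbb R^n)\to H^{k+1}(\mathbb R^n)$ that preserves this condition. Indeed, after Fourier transform in $z'$, the inverse is convolution with $e^{-z^1\langle\xi'\rangle}1_{z^1>0}$. Writing $(1-\Delta_{z'})^{1/2}=(1-\Delta_{z'})(1-\Delta_{z'})^{-1/2}$, we can thus express each component of $f$ as $u_0+\sum_\sigma\partial_\sigma u_\sigma$, with $u_0,u_\sigma\in H^{k+1}$ supported in $z^1\ge0$. Apply this three times, cut off to the chart, and pass to the orthonormal frame. We obtain
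\[
f_\sigma=\sum_{|\alpha|\le3}e_1^{\alpha_1}\cdots e_n^{\alpha_n}u_{\alpha\sigma},\qquad u_{\alpha\sigma}\in H^{k+3}\text{ supported in }\Omega_r.
\]

Since $n\ge3$, Liouville's theorem shows that $\mathbb R^n$ has no nonzero conformal Killing field that is homogeneous of degree three. Dually, every homogeneous cubic vector-valued polynomial in $\xi$ equals $\Pi(\xi)\xi$ for some homogeneous quadratic $\Pi$ with values in trace-free symmetric matrices. For $|\alpha|=3$, choose $\Pi_{\alpha\sigma}$ corresponding to $\xi^\alpha$ times the $\sigma$th basis vector. Put $\Sigma=\sum\Pi_{\alpha\sigma}(e_1,\dots,e_n)u_{\alpha\sigma}$. Then $f-\dv\Sigma$ involves at most two derivatives of the $u_{\alpha\sigma}$, as required.

Applying this four times, for each $\theta$, we reduce the lemma to the case $f\in\cY^{m+1}$.

\emph{Step 2.} Let $\mathcal C=2\tf\delta^*$. For a one-form $Y$ and a function $\phi$, commuting derivatives gives
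\begin{align*}
PY+\dv\mathcal CY&=\cN Y+\tfrac{n-2}n\,d\dv Y+R(h)Y,\\
P\,d\phi+\tfrac n{2(n-1)}\dv\mathcal C\,d\phi&=d(\cN+n-2)\phi+\tfrac1{n-1}R(h)\,d\phi.
\end{align*}
By Lemma \ref{Dlem}, both $\cN$ and $\cN+n-2$ are invertible under Dirichlet conditions. Their inverses act in $\theta$ alone, so they preserve supports in $\Mo$. Put
\[
Y=\cN^{-1}f,\qquad\phi=-\tfrac{n-2}n(\cN+n-2)^{-1}\dv Y,
\]
and
\[
X=Y+d\phi,\qquad\Sigma=-\mathcal C\big(Y+\tfrac n{2(n-1)}d\phi\big).
\]
These have the required regularity and support, and $PX-\dv\Sigma=f+R(h)\big(Y+\frac1{n-1}d\phi\big)$.

Since $R(h)=O(r^3)$ on $\Omega_r$, the two steps together give a right inverse up to an error of norm $O(r^3)$, and the error is again supported over $\Omega_r$. A Neumann series removes it.
\end{proof}

\begin{proposition}\label{locprop}
For small $r$ there is $v\in\cW$ such that $w^\circ+v$ defines an Einstein metric over $\{0<\rho<r^4\}$.
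\end{proposition}

\begin{proof}
For $k=1,2,3$, let $\chi_k$ be a fixed smooth function of $\log\rho/\log r$ that equals $1$ for $\rho\le r^{k+1}$ and is supported in $\rho<r^k$. Its covariant derivatives of positive order are $O(1/|\log r|)$. We will fix a small $\delta$ and then take $r$ small. Constants below are independent of both, and $o(1)$ refers to $r\to0$.

\emph{The reduced equation with a source.} By \eqref{koiso}, there is $V\in C_c^\infty(\Mo)$ with $\Lambda+V\ge0$. Let $\cG_1$ be $\cG_0$ with $\Lambda$ replaced by $\Lambda+V$. It is invertible, and it agrees with $\cG_0$ near $S$. For $\Sigma\in\cY^{m-2}$ supported over $\Omega_r$, consider the equation
\begin{equation}\label{cut}
\cG_1v+\chi_1\big(\cG(w^\circ+v)-\cG_1v\big)=(0,\Sigma).
\end{equation}
For $\|v\|\le\delta$, the derivative of the left side is within $C\delta+o(1)$ of $\cG_1$, by Lemma \ref{nonlin}. At $v=0$ the left side has norm $o(1)$, by Lemma \ref{taylor}. So there is $c>0$ such that, for $\|\Sigma\|\le c\delta$, equation \eqref{cut} has a unique solution with $\|v\|\le\delta$. This solution depends smoothly on $\Sigma$, with bounded derivative, and $\|v\|\le C\|\Sigma\|+o(1)$.

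Put $w=w^\circ+v$, and define the globally defined linear operators
\[
\widetilde K_w(Y,\Sigma)=\chi_1\big(K_w(Y,\Sigma)+R(h)Y\big),\qquad P_w=P-\widetilde K_w(\cdot,0).
\]
Since $\|\widetilde K_w\|\le C\delta+o(1)$, the operator $P_w$ is invertible. Over $\rho<r^2$ we have $\cG(w)=(0,\Sigma)$, so \eqref{K} gives
\begin{equation}\label{Jloc}
P_wJ(w)=\dv\Sigma+\widetilde K_w(0,\Sigma)\qquad(\rho<r^2).
\end{equation}
Let $J_1\in\cX_0^{m-1}$ be the global solution of $P_wJ_1=\dv\Sigma+\widetilde K_w(0,\Sigma)$, and put $J_2=\chi_2(J(w)-J_1)$. By Lemmas \ref{nonlin} and \ref{taylor}, $J_2\in\cX_0^{m-1}$ and $\|J_2\|\le C\|\Sigma\|+o(1)$. Its derivative with respect to $\Sigma$ is bounded. By \eqref{Jloc}, $P_wJ_2=0$ over $\rho<r^3$. Therefore
\[
P_w(\chi_3J_2)=[P_w,\chi_3]J_2,
\]
and this is supported over $\Omega_r$.

\emph{Choice of the source.} For $f\in\cY^{m-3}$ supported over $\Omega_r$, with $\|f\|\le c'\delta$ and $c'$ small, let $(X,\Sigma)$ be given by Lemma \ref{support}. Construct $w$, $J_1$ and $J_2$ from $\Sigma$ as above, and define
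\[
\Phi(f)=\widetilde K_w(X,\Sigma)+[P_w,\chi_3]J_2.
\]
This is again supported over $\Omega_r$, and $\|\Phi(0)\|=o(1)$. The operators $\widetilde K_w$ and $[P_w,\chi_3]$ have norm at most $C\delta+o(1)$, and their derivatives in $w$ are bounded. They are applied to quantities of size at most $C\delta+o(1)$, whose derivatives in $f$ are bounded. Hence $\|d\Phi\|\le C\delta+o(1)$. So $\Phi$ is a contraction of the ball $\|f\|\le c'\delta$ when first $\delta$ and then $r$ are small.

At the fixed point, $PX-\dv\Sigma=\widetilde K_w(X,\Sigma)+P_w(\chi_3J_2)$. Subtracting the equation for $J_1$ gives
\[
P_w(X-J_1-\chi_3J_2)=0,
\]
so $X=J_1+\chi_3J_2$. Over $\rho<r^4$ the left side vanishes, and the right side equals $J(w)$. Thus $J(w)=0$ there. We also have $\cG(w)=0$ there, and Lemma \ref{prop} completes the proof.
\end{proof}

\section{Einstein Metrics: Regularity}\label{regsec}

Let $w=w^\circ+v$ be given by Proposition \ref{globprop}, with $W=M$, or by Proposition \ref{locprop}, with $W=\{\rho<r^4\}$. We again measure $\varphi$ against $\rho^{-2}\tau$. The first step is a version of Angenent's parameter trick \cite{ang}.

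\begin{lemma}\label{conormal}
Over $W$, the quantities $\psi$, $\eta$ and $\Theta-I$ lie in $\cA^1$. In particular, $\varphi\in\cB^1$.
\end{lemma}

\begin{proof}
Write the equation solved by $v$, namely $\cG(w^\circ+v)=0$ or \eqref{cut}, as $F(v)=0$. In both cases $dF(v):\cW\to\cV$ is invertible.

Let $Z_1,\dots,Z_k$ be smooth vector fields on $M$, tangent to $S$ and compactly supported in $W$. For $z\in\mathbb R^k$, let $\phi_z$ be the composition of their flows for times $z_1,\dots,z_k$, acting on endomorphisms by $\tau$-parallel transport. A diffeomorphism of $M$ preserves the class of vector fields vanishing on $S$. So the pullbacks $\phi_z^*$ are bounded and strongly continuous on $\cW$ and $\cV$. They fix the source in \eqref{cut}, which is supported outside $W$.

Put $F_z=\phi_z^*\circ F\circ(\phi_z^*)^{-1}$. This has the same form as $F$, with the frame, the coefficients and $w^\circ$ pulled back. These pullbacks depend smoothly on $z$, uniformly over the balls $U$. By Lemma \ref{taylor}, $z\mapsto F_z(0)$ is smooth with values in $\cV$. The estimates of Lemma \ref{nonlin} therefore show that $(z,\tilde v)\mapsto F_z(\tilde v)$ is smooth. The continuous map $z\mapsto\phi_z^*v$ solves $F_z=0$, so it is smooth by the implicit function theorem. Differentiating at $z=0$ gives $Z_1\cdots Z_kv\in\cW$.

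The volume form of $h$ is comparable to $\rho^{1-n}\,dx\,d\rho/\rho$. By Sobolev embedding in the variables $(x,\log\rho)$, all derivatives $D^l\partial_x^\alpha v$ are $O(\rho^{(n-1)/2})$, as functions with components in $\mathbb R$ or $\cD$. Since $n\ge3$, it follows from \eqref{sup} and \eqref{odes} that all such derivatives of $\psi$, $\eta$ and $\Theta-I$ are $O(\rho)$, uniformly in $\theta$.

Finally, $T=0$, so \eqref{tfT} gives
\begin{equation}\label{Bpsi}
B\psi=-\tf R(h_\theta)+ns^2\eta\psi.
\end{equation}
Together with \eqref{odes}, this expresses $\theta\partial_\theta(\psi,\eta,\Theta)$ through tangential derivatives. Induction on the number of factors $\theta\partial_\theta$ finishes the proof.
\end{proof}

\begin{proposition}\label{phg}
The family $h_\theta$ is polyhomogeneous.
\end{proposition}

\begin{proof}
We begin with (P2), following \cite{fg}. Suppose that $\psi$, $\eta$ and $\Theta$ have expansions in $\theta$ and $\log\theta$ modulo $\theta^N\cA^0$, as they do for $N=0$. By \eqref{odes}, $\eta$ and $\Theta$ have expansions modulo $\theta^{N+2}\cA^0$, and so does the right side of \eqref{Bpsi}. Then \eqref{Binv} expands $\psi$ modulo $\theta^{N+1}\cA^0$. Thus all three have full expansions.

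In this recursion $\psi$ contains only even powers of $\theta$ below order $n-2$, and $B\psi$ only even powers below order $n$. A new logarithm can arise only from the coefficient of $\theta^{-1}$ in $s^{1-n}B\psi$. That coefficient vanishes for odd $n$, and for even $n$ it produces $\theta^{n-2}\log\theta$ in $\psi$. The recursion then keeps $\Theta$, $\theta^2\eta$ and $\theta^2\psi$ in the ring of series in $\theta$ and $\theta^n\log\theta$. This proves (P2).

For (P1), suppose that $\varphi$ is, modulo $\cB^N$, a finite sum of terms with orders in $\Gamma$. This holds for $N=1$. By \eqref{Q}, the same is true of $\cQ(\varphi)$ modulo $\cA^{N+1}$. Choose a polynomial $p$ with roots in $\Gamma$ such that $p(D)\cQ(\varphi)\in\cA^{N+1}$. Then $\xi=p(D)\varphi$ lies in $\cB^1$, satisfies \eqref{bc}, and has $\cI\xi\in\cA^{N+1}$. Let $\ell$ and $\omega$ now refer to $\xi$. The $\tilde\varepsilon$-, $j$- and trace components of \eqref{ind} give, in turn,
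\[
\ell-n\omega\in\cB^{N+1},\qquad(D-n)(\xi_{n\sigma}-\delta_{n\sigma}\omega)\in\cB^{N+1},\qquad(D-n)(D+1)\omega\in\cB^{N+1}.
\]

It remains to treat $\mathring\xi$. Cut it off to a collar, so that $f=[\cL-D(D+1-n)]\mathring\xi\in\cA^{N+1}$. For $0<\operatorname{Re}\gamma<1$, its Mellin transform is
\[
\int_0^\infty\rho^{-\gamma}\mathring\xi\,\frac{d\rho}\rho=[\cL-\gamma(\gamma+1-n)]^{-1}\int_0^\infty\rho^{-\gamma}f\,\frac{d\rho}\rho.
\]
By Lemma \ref{ode}, the right side is meromorphic for $0<\operatorname{Re}\gamma<N+1$, with poles only at the $\nu_k$. It decays rapidly as $|\operatorname{Im}\gamma|\to\infty$, in the supremum norm in $\theta$.

Choose $N'\in(N+\frac12,N+1)\setminus\Gamma$. Multiply by a polynomial $p_1$ that cancels the poles, and move the inversion contour to $\operatorname{Re}\gamma=N'$. This shows that $p_1(D)\mathring\xi$ and all its derivatives $D^l\partial_x^\alpha$ are $O(\rho^{N'})$. The equation then gives $p_1(D)\mathring\xi\in\cB^{N'}$, as at the end of the proof of Lemma \ref{ode}.

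Altogether, $p_2(D)\varphi\in\cB^{N'}$ for a polynomial $p_2$ with roots in $\Gamma\cup\{-1\}$. Integrating this Euler equation expands $\varphi$ modulo $\cB^{N'}$. The order $-1$ cannot occur, because $\varphi\in\cB^1$. Induction on $N$ proves (P1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{global}]
Theorem \ref{main} follows from Propositions \ref{locprop} and \ref{phg}. Parts (i) and (ii) of Theorem \ref{global} follow from Propositions \ref{globprop} and \ref{phg}.

For (iii) we use two known results.
\begin{itemize}
\item Li, Qing and Shi \cite[Theorem 1.8 of the arXiv version]{lqs} proved that there is $\delta>0$, depending only on $n\ge3$, with the following property. If a $C^2$ conformally compact Einstein $(n+1)$-manifold has a conformal infinity whose Yamabe constant is at least $1-\delta$ times that of $\mathbb S^n$, then its sectional curvature is negative.
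\item The Yamabe constant of the product $(\mathbb R/2L\mathbb Z)\times\mathbb S^{n-1}$ tends to that of $\mathbb S^n$ as $L\to\infty$ \cite{sch}.
\end{itemize}

Suppose that $h_\theta$ is a solution over $M=[0,L]\times\mathbb S^{n-1}$ with $\theta_0=\frac\pi2$. Extend it by $h_{\pi-\theta}=h_\theta$. The equation $T=0$ is invariant under this reflection, and it determines all $\theta$-derivatives at $\frac\pi2$ from $h_{\pi/2}$ and $h'_{\pi/2}=0$. So the odd derivatives vanish there. We obtain a smooth Einstein metric $g$ on $(0,\pi)\times(0,L)\times\mathbb S^{n-1}$.

Compactify this space to $\overline{\mathbb B}{}^2\times\mathbb S^{n-1}$ by using $(\rho,\theta)$ as polar coordinates near each component of $S$. Near $S$ the metric $\tau/\sinh^2\rho$ is hyperbolic, so as a constant family it is another solution. By Theorem \ref{formal}, the two solutions differ by an element of $\cB^\gamma$ for some $\gamma>n-1\ge2$. Hence $(\sin\theta\sinh\rho)^2g$ differs from the smooth metric
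\[
d\rho^2+\sinh^2(\rho)\,d\theta^2+g_{\mathbb S^{n-1}}
\]
by a tensor whose Cartesian derivatives of order at most two are $O(\rho^{\gamma-2})$. The function $\sin\theta\sinh\rho$ is a smooth defining function near $S$. Together with (P2), this shows that $g$ is $C^2$ conformally compact. Its conformal infinity is $(\mathbb R/2L\mathbb Z)\times\mathbb S^{n-1}$.

For large $L$, the complete metric $g$ therefore has negative curvature. But $\mathbb B^2\times\mathbb S^{n-1}$ is simply connected and not contractible. This contradicts the Cartan--Hadamard theorem.
\end{proof}

\end{document}
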